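\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Extremal numbers of partite cliques in ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anastos, Jin, Kwan and Sudakov left open the maximal size of an ordered
$r$-uniform hypergraph with no $k+1$ edges pairwise forming a given
$r$-partite pattern. We determine it exactly when the pattern has no three
consecutive equal blocks, and up to a factor smaller than two for every
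pattern. For crossing matchings we show that the construction of F\"uredi,
Jiang, Kostochka, Mubayi and Verstra\"ete has the correct leading coefficient
up to an additive error independent of $r$.
\end{abstract}

\maketitle

\section{Introduction}
Our starting point is a theorem of Capoyleas and Pach \cite{CP}. It says that
a graph on the vertices of a convex $n$-gon with no $k+1$ pairwise crossing
edges has at most $\binom n2-\binom{n-2k}2$ edges. Here and below
$\binom ab=0$ for $a<b$.

This number appears in several places. It is the size of every inclusion
maximal graph with this property \cite{Nak,DKM}. It is the dimension of the
variety of skew-symmetric $n\times n$ matrices of rank at most $2k$, and
Jonsson and Welker explained the coincidence by a Gr\"obner degeneration
\cite{JW}. It also remains the answer when crossings are replaced by nestings
\cite{DW}.

Dudek, Grytczuk and Ruci\'nski \cite{DGR} studied the analogues of crossings
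and nestings in $r$-uniform hypergraphs. These are the $2^{r-1}$
\emph{$r$-partite patterns}, words made of $r$ blocks, each equal to $AB$ or
$BA$. For such a pattern $P$, let $\ex(n,P^{(k+1)})$ be the largest number of
$r$-subsets of $[n]=\{1,\dots,n\}$ among which no $k+1$ pairwise form $P$. The
definitions are recalled in \S\ref{sec:basics}. Anastos, Jin, Kwan and Sudakov
\cite{AJKS} proved
\begin{equation}\label{eq:lower}
\ex(n,P^{(k+1)})\ \ge\ E(n,r,k):=\binom nr-\binom{n-rk}r .
\end{equation}
They obtained equality for $k=1$, and for the alternating pattern
$|AB|BA|AB|\cdots$ with any $k$. The other cases with $r\ge3$ were left open.
Their general upper bound, $O(r^2k\binom n{r-1})$ for large $n$, exceeds
\eqref{eq:lower} by a factor of order $r$. We prove the following.

\begin{thm}\label{thm:main}
Let $r\ge2$ and $n,k\ge1$, and let $P$ be an $r$-partite pattern. If $P$ has
no three consecutive equal blocks, then
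\[\ex(n,P^{(k+1)})=\binom nr-\binom{n-rk}r .\]
For arbitrary $P$ we have
$E(n,r,k)\le\ex(n,P^{(k+1)})\le(2-\frac2r)E(n,r,k)$.
\end{thm}

The exact formula covers a Fibonacci number of patterns, namely $3,5,8,\dots$
for $r=3,4,5,\dots$. The second statement gives the order of magnitude
uniformly in all parameters. Both follow from a single sharper inequality,
Proposition \ref{prop:general}.

The second statement is weakest for the \emph{crossing pattern}
$X_r=|AB|AB|\cdots|AB|$. This pattern was studied earlier by F\"uredi, Jiang,
Kostochka, Mubayi and Verstra\"ete \cite{FJKMV}, who solved the case $k=1$ and
proved
\[(rk-o(1))\binom n{r-1}\le\ex(n,X_r^{(k+1)})\le2(r-1)k\binom n{r-1}.\]
We show that the factor of two disappears as $r$ grows.

\begin{thm}\label{thm:crossing}
For every $k\ge1$ there is a constant $C_k$ such that, for each $r\ge2$ and
$n\to\infty$,
\[\ex(n,X_r^{(k+1)})\le(rk+C_k+o(1))\binom n{r-1}.\]
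\end{thm}

We do not settle the problem for all patterns. Equality in \eqref{eq:lower}
remains open when $k\ge2$ and $P$ has three consecutive equal blocks, and
Theorem \ref{thm:crossing} improves on \cite{FJKMV} only when $r$ is large in
terms of $k$.

The argument is organized as follows.
\begin{enumerate}
\item In \S\ref{sec:basics}, we divide the edges into parallel families. The
formula for $E(n,r,k)$ corresponds to allowing $k$ edges in each relevant
family. For nestings, and more generally for the alternating pattern, no
family can contain more. For other patterns it can.
\item In \S\ref{sec:tools}, we deduce from the Capoyleas--Pach theorem that,
in a planar region cut out by monotone inequalities, the bound $k$ still holds
on average.
\item In \S\ref{sec:slices}, we assemble the parallel families into such
regions, called slices. A slice is obtained by varying a shortest gap in every
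run of equal blocks, in all runs at once. Counting in \S\ref{sec:count} then
gives Theorem \ref{thm:main}. For $X_r$ this reduction to graphs recovers the
leading coefficient of the upper bound of \cite{FJKMV}, and we claim no
novelty for it in that case.
\item In \S\ref{sec:crossing}, we use cliques that meet several slices to
prove Theorem \ref{thm:crossing}. We cut $[n]$ into intervals and contract
them, as Marcus, Tardos and Klazar do in \cite{MT,KM}, and apply a theorem of
Erd\H os \cite{Erd}.
\end{enumerate}

\section{Partite Patterns at a Glance}\label{sec:basics}
Fix $n,k\ge1$ and $r\ge2$. An \emph{edge} is an integer vector
$x=(x_1,\dots,x_r)$ with $1\le x_1<\dots<x_r\le n$. For any $x\in\ZZ^r$ we put
$x_0=0$ and $x_{r+1}=n+1$, and define the \emph{gaps}
\[g_i(x)=x_{i+1}-x_i\qquad(0\le i\le r).\]
Thus $x$ is an edge exactly when all its gaps are positive.

A pattern records how the vertices of two disjoint edges $A$ and $B$
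interleave. We encode an $r$-partite pattern $P$ by
$\eps\in\{\pm1\}^r$, where $\eps_i=1$ if the $i$-th block is $AB$ and
$\eps_i=-1$ if it is $BA$. We also put $\eps_0=\eps_{r+1}=0$.

\begin{defi}
Edges $x^0,\dots,x^k$ form a \emph{clique}, that is a copy of $P^{(k+1)}$, if
\begin{align}
\eps_ix^0_i<\eps_ix^1_i<\dots<\eps_ix^k_i&\qquad(1\le i\le r),\label{eq:mono}\\
\max_jx^j_i<\min_jx^j_{i+1}&\qquad(1\le i<r).\label{eq:sep}
\end{align}
A set of edges is \emph{free} if it contains no clique.
\end{defi}

We call an index $i$ \emph{flat} if $\eps_i=\eps_{i+1}$.

\begin{rem}\label{rem:auto}
For a non-flat $i$, condition \eqref{eq:sep} follows from \eqref{eq:mono},
since the maximum and the minimum are attained at the same edge.
\end{rem}

\begin{defi}
An edge $x$ is \emph{long} if $g_i(x)>k$ for all flat $i$. Its \emph{parallel
family} is the set of edges of the form $x+t\eps$ with $t\in\ZZ$. A
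\emph{seed} is a long edge $x$ such that $x+k\eps$ is also an edge.
\end{defi}

Flat gaps are constant on a parallel family. A family of $\ell$ long edges
contains $(\ell-k)_+$ seeds, where $a_+=\max(a,0)$.

Let $d_i$ be $k$ times the number of true statements among $\eps_i=1$ and
$\eps_{i+1}=-1$. Then $d_i=k$ for flat $i$, and $\sum_{i=0}^rd_i=rk$. A vector
$x$ is a seed exactly when $g_i(x)>d_i$ for all $i$. Setting
$y_i=g_i(x)-d_i-1$, we identify the seeds with
\begin{equation}\label{eq:seeds}
\Big\{y\in\ZZ_{\ge0}^{r+1}\ :\ \sum_iy_i=n-rk-r\Big\}.
\end{equation}
So there are $\binom{n-rk}r$ seeds. The edge $x^0$ of a clique is always a
seed, because its $i$-th gap contains $d_i$ other vertices of the clique.
Hence the edges that are not seeds form a free set, which gives the known
bound \eqref{eq:lower}.

\section{Reduction to graphs}
\subsection{General tools}\label{sec:tools}
We regard a graph on the integers as a set of points $(a,b)\in\ZZ^2$ with
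$a<b$. A \emph{$(k+1)$-crossing} is a set of points $(a_j,b_j)$ with
\[a_0<\dots<a_k<b_0<\dots<b_k.\]

\begin{thm}[Capoyleas--Pach \cite{CP}]\label{thm:CP}
Let $G$ be a graph on $N\ge2k+1$ consecutive integers with no
$(k+1)$-crossing. If $k<b-a<N-k$ for all $(a,b)\in G$, then
$|G|\le k(N-2k-1)$.
\end{thm}

This is the bound quoted in the introduction. Indeed, the $kN$ excluded pairs
lie in no $(k+1)$-crossing, so they may be added to $G$.

We order $\ZZ^2$ coordinatewise. An \emph{up-set} contains every point larger
than one of its points, and a \emph{down-set} is defined dually.

\begin{lemma}\label{lem:region}
Let $U\subset\ZZ^2$ be an up-set and $D\subset\ZZ^2$ a down-set such that
\[p_g=\min\{a:(a,a+g)\in U\},\qquad q_g=\max\{a:(a,a+g)\in D\}\]
exist for all $g\in\ZZ$, and put $\ell_g=q_g-p_g+1$. Let $h>k$ be an integer
or $\infty$, and assume that
\[\Omega=\{(a,b)\in U\cap D\ :\ k<b-a\le h\}\]
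is finite. If $G\subset\Omega$ has no $(k+1)$-crossing, then
\[|\Omega\setminus G|\ \ge\sum_{k<g\le h}(\ell_g-k)_+\ -\ k(\ell_h-k)_+,\]
where the last term is omitted for $h=\infty$.
\end{lemma}
\begin{proof}
For $k<g\le h$, the diagonal $b-a=g$ of $\Omega$ consists of the points with
$p_g\le a\le q_g$. The inequalities
$(a,a+g)\le(a,a+g+1)\le(a+1,a+g+1)$ give
\[p_{g+1}\le p_g\le p_{g+1}+1,\qquad q_{g+1}\le q_g\le q_{g+1}+1.\]
Thus $p_g$ is nonincreasing, $q_g+g$ is nondecreasing, and
$|\ell_{g+1}-\ell_g|\le1$.

Let $[u,v]$ be a maximal interval of integers $g$ satisfying $k<g\le h$ and
$\ell_g>k$. Put $e=v-u+1$, and let $G'$ be the part of $G$ on these $e$
diagonals. All its points have $a\ge p_v$ and $b\le q_v+v$.

Replace each $(a,b)\in G'$ by $(a,b-(u-k-1))$. As $u\ge k+1$, a crossing after
this shift was also a crossing before it. We obtain a graph with no
$(k+1)$-crossing on the interval $[p_v,q_v+e+k]$, which has $N=\ell_v+e+k$
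elements. The lengths of its edges lie between $k+1$ and
$k+e=N-\ell_v<N-k$. By Theorem \ref{thm:CP},
\[|G'|\le ke+k(\ell_v-k-1).\]
So $G$ misses at least $\sum_{g=u}^v(\ell_g-k)-k(\ell_v-k-1)$ points on these
diagonals. If $v<h$, then $\ell_{v+1}\le k$. In that case $\ell_v=k+1$ and the
subtracted term vanishes. Summing over the intervals $[u,v]$ proves the lemma.
\end{proof}

\subsection{Slices}\label{sec:slices}
Here we assume that $P$ has a flat index. A \emph{run} is a maximal interval
$R\subset[r]$ of at least two indices on which $\eps$ is constant. All
elements of $R$ except the last one are flat, and every flat index arises in
this way.

\begin{defi}\label{def:type}
Let $x$ be a long edge. In each run $R$, let $i_R$ be the first flat index at
which $g_i(x)$ attains its minimum over the flat indices of $R$. The tuple
$(i_R)_R$ is the \emph{type} of $x$, and the indices $i_R$ are \emph{chosen}.
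\end{defi}

Fix a type. We write $\eps=\alpha+\beta$, where $\alpha,\beta\in\ZZ^r$ have
disjoint supports, as follows. The support of $\alpha$ consists of
\begin{itemize}
\item the indices $i\le i_R$ of every run $R$ on which $\eps=1$, and
\item the indices $i>i_R$ of every run $R$ on which $\eps=-1$.
\end{itemize}
Both vectors are nonzero, so they are linearly independent. Adding $\beta$
raises each chosen gap by one, and adding $\alpha$ lowers each chosen gap by
one. Neither changes the other flat gaps.

\begin{defi}
A \emph{slice} is a nonempty set consisting of all long edges of a given type
in one coset of the corresponding lattice $\ZZ\alpha+\ZZ\beta$.
\end{defi}

The slices partition the long edges. Given a slice, pick a vector $z$ in its
coset with $\min_Rg_{i_R}(z)=0$, and put
\[x(a,b)=z+a\alpha+b\beta .\]

\begin{lemma}\label{lem:slice}
The map $(a,b)\mapsto x(a,b)$ identifies the slice with a set $\Omega$ as in
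Lemma \ref{lem:region}. The nonempty diagonals of $\Omega$ are parallel
families, and every $(k+1)$-crossing in $\Omega$ is a clique.
\end{lemma}
\begin{proof}
The chosen gaps of $x(a,b)$ are $g_{i_R}(z)+b-a$, and the smallest of them is
$b-a$. The type is the prescribed one exactly when, for each run $R$ and each
flat $i\ne i_R$ in $R$,
\begin{equation}\label{eq:type}
g_{i_R}(z)+b-a\le g_i(z),\qquad\text{with strict inequality if }i<i_R.
\end{equation}
Together these conditions read $b-a\le h$, where $h=\infty$ if there are none.
Since $g_{i_R}(z)\ge0$, every flat gap that is not chosen is at least $h$.
Hence the requirements on the flat gaps of an element of the slice amount to
$k<b-a\le h$.

It remains to require $g_i(x(a,b))\ge1$ for the non-flat $i\in\{0,\dots,r\}$.
Each coordinate of $x(a,b)$ equals $z_i+\eps_ia$ or $z_i+\eps_ib$. If
$\eps_{i+1}>\eps_i$, then $\eps_{i+1}\ge0\ge\eps_i$. So $g_i$ is nondecreasing
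in both $a$ and $b$, and strictly increasing along diagonals. These indices
define an up-set $U$. In the same way, the indices with $\eps_{i+1}<\eps_i$
define a down-set $D$. Both kinds occur, because
$\eps_0=\eps_{r+1}=0\ne\eps_1$. Therefore $p_g$ and $q_g$ exist. The set
$\Omega$ is finite as it injects into the set of edges, and its diagonals are
parallel families as $\alpha+\beta=\eps$.

Now let $(a_j,b_j)$ be a $(k+1)$-crossing in $\Omega$, and put
$x^j=x(a_j,b_j)$. Condition \eqref{eq:mono} is clear. By Remark
\ref{rem:auto}, we need to check \eqref{eq:sep} only for flat $i$. If $i$ is
chosen, then for either sign of its run
\[\min_jx^j_{i+1}-\max_jx^j_i=g_i(z)+b_0-a_k>0.\]
If $i$ is not chosen, this difference is $g_i(z)-(a_k-a_0)$ or
$g_i(z)-(b_k-b_0)$. It is positive, because $g_i(z)\ge h$ while
\[a_k-a_0<b_0-a_0\le h,\qquad b_k-b_0<b_k-a_k\le h.\qedhere\]
\end{proof}

\begin{exa}
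Let $P=|AB|AB|BA|$, $n=13$ and $k=2$. Then $\alpha=(1,0,0)$ and
$\beta=(0,1,-1)$. One slice consists of the edges $(a,b,18-b)$ with $a\ge1$,
$5\le b\le8$ and $b-a\ge3$. Its parallel families have $4,4,3,2,1$ elements,
so it contains five seeds. The eleven edges in the first three families
correspond to chords of an octagon. Theorem \ref{thm:CP} allows at most six of
them, so a free set misses at least five edges of the slice.
\end{exa}

\section{Counting seeds and Proof of the first theorem}\label{sec:count}
Let $w=w(P)$ be the number of indices $i$ with
$\eps_{i-1}=\eps_i=\eps_{i+1}$. Equivalently, $w=\sum_R(|R|-2)$ is the number
of flat indices minus the number of runs.

\begin{prop}\label{prop:general}
For every $r$-partite pattern $P$,
\[\ex(n,P^{(k+1)})\le E(n,r,k)+k\left(\binom{n-rk}r-\binom{n-rk-w}r\right).\]
\end{prop}
\begin{proof}
Let $H$ be free. Suppose first that there is no flat index. Then all edges are
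long, and by Remark \ref{rem:auto} any $k+1$ edges of a parallel family form a
clique. So $H$ misses at least as many edges as there are seeds, and we are
done.

Now suppose there is a flat index. Call a seed \emph{stable} if raising all
its chosen gaps by one, and keeping the other flat gaps, does not change the
chosen indices. By \eqref{eq:type}, the unstable seeds of a slice are exactly
those on the diagonal $b-a=h$. Apply Lemma \ref{lem:region} to the part of $H$
in each slice, which is allowed by Lemma \ref{lem:slice}. Summing over the
slices gives
\begin{equation}\label{eq:missing}
\binom nr-|H|\ \ge\ \#\{\text{seeds}\}-k\cdot\#\{\text{unstable seeds}\}.
\end{equation}

We count the stable seeds in the coordinates \eqref{eq:seeds}. Since $d_i=k$
for all flat $i$, the type can be read off from $y$. Let $\rho$ be the number
of runs. Raising each chosen coordinate of a stable seed by one gives a
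nonnegative vector with sum $n-rk-r+\rho$, all of whose $w+\rho$ flat
coordinates are positive. This is a bijection onto the set of such vectors.
The inverse lowers by one the first minimal flat coordinate of each run. Hence
there are $\binom{n-rk-w}r$ stable seeds, and \eqref{eq:missing} is the
claimed inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $w=0$, Proposition \ref{prop:general} matches \eqref{eq:lower}. In general,
\[E(n,r,k)=\sum_{j=1}^{rk}\binom{n-j}{r-1},\]
while the extra term in Proposition \ref{prop:general} is
$k\sum_{j=rk+1}^{rk+w}\binom{n-j}{r-1}$. The summands are nonincreasing in
$j$, so the extra term is at most $\frac wrE(n,r,k)$. Finally, $w\le r-2$.
\end{proof}

For later use we note the consequence
\begin{equation}\label{eq:crude}
\ex(n,P^{(k+1)})\le2rk\binom n{r-1}.
\end{equation}

\section{The crossing pattern and Proof of the second theorem}
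\label{sec:crossing}
From now on $P=X_r$ and $d=r-1$. Take $k+1$ disjoint edges and label the
vertices of the $l$-th edge by $l$. The edges form a clique exactly when the
labels, read from left to right, repeat the word $0,1,\dots,k$ a total of $r$
times.

\subsection{General tools}
A \emph{grid} is a product $A_1\times\dots\times A_d$ of sets with $k+1$
elements each.

\begin{thm}[Erd\H os \cite{Erd}]\label{thm:erdos}
For fixed $d$ and $k$, a subset of $[N]^d$ that contains no grid has $o(N^d)$
elements as $N\to\infty$.
\end{thm}

The next lemma is a standard peeling argument, of the kind used for tight
paths in \cite{FJKMV}.

\begin{lemma}\label{lem:peel}
Let $F\subset\ZZ^r$ be a finite set with no $k+1$ points that increase
strictly in every coordinate. Then $|F|$ is at most $k$ times the number of
axis-parallel lines meeting $F$.
\end{lemma}
\begin{proof}
Perform $rk$ rounds, going $k$ times through the directions $1,\dots,r$. In
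each round delete the last remaining point on every line of the current
direction. Each line is responsible for at most $k$ deletions, so it is enough
to show that no point survives.

A point that survives a round lies before the point deleted from its line in
that round, and the latter survived all earlier rounds. Starting from a point
that survives all rounds and going backwards, we thus obtain a walk in $F$
with $rk$ steps. Any $r$ consecutive steps increase every coordinate, which
contradicts the assumption.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $G$ be a finite graph on the integers with no $(k+1)$-crossing, such that
$b-a>k$ for all $(a,b)\in G$. Let $V$ be the set of integers $v$ with
$a\le v<b-k$ for some $(a,b)\in G$. Then $|G|\le k|V|$.
\end{lemma}
\begin{proof}
Let $[u,v]$ be a maximal interval in $V$, with $\lambda$ elements. The edges
with $a\in[u,v]$ have $b\le v+k+1$, so their lengths are at most $\lambda+k$.
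Theorem \ref{thm:CP}, applied on the $\lambda+2k+1$ integers starting at $u$,
shows that there are at most $k\lambda$ of them. Every edge has $a\in V$, and
the lemma follows.
\end{proof}

The following lemma is the source of the independence of $r$. Fix an integer
$N_k>k$ such that $N-1>2(k+1)k^{k+2}\ln N$ for all $N\ge N_k$.

\begin{lemma}\label{lem:density}
For $j\in[d]$, let $Y_j\subset[k]^{[d]\setminus\{j\}}$ have density
$\mu_j=|Y_j|/k^{d-1}$. If $\sum_j\mu_j>N_k$, then there is a set $J\subset[d]$
of size $k+1$ such that, for each $j\in J$, the projection of $Y_j$ to
$[k]^{J\setminus\{j\}}$ is surjective.
\end{lemma}
\begin{proof}
Suppose that for every $N$ with $N_k\le N\le d$ the $N$-th largest density is
below $N^{-2}$. Then
\[\sum_j\mu_j\le N_k-1+\sum_{N\ge N_k}N^{-2}\le N_k,\]
a contradiction. So for some $N\ge N_k$ there is a set $I$ of $N$ indices with
$\mu_j\ge N^{-2}$.

Let $j\in I$. Call a $k$-element set $K\subset[d]\setminus\{j\}$ \emph{bad} if
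the projection of $Y_j$ to $[k]^K$ is not surjective. If there are $\nu$
pairwise disjoint bad sets, then
$\mu_j\le(1-k^{-k})^\nu\le\exp(-\nu k^{-k})$, so $\nu\le2k^k\ln N$. Let $B_j$
be the union of a maximal family of pairwise disjoint bad sets. It meets every
bad set, and $|B_j|\le2k^{k+1}\ln N$.

Choose $J$ uniformly among the $(k+1)$-element subsets of $I$. The expected
number of ordered pairs $j,j'\in J$ with $j'\in B_j$ is at most
\[N\cdot2k^{k+1}\ln N\cdot\frac{(k+1)k}{N(N-1)}<1.\]
So some $J$ contains no such pair. For each $j\in J$, the set
$J\setminus\{j\}$ then avoids $B_j$ and is not bad.
\end{proof}

We now fix the setting for the rest of the paper. Put $B=2r^2k$. By Theorem
\ref{thm:erdos} we may choose $L=L(r,k)$ so that every subset of $[L]^d$ with
no grid has at most $B^{-k-2}L^d$ elements, and also $(L+k)^d\le2L^d$.

Let $n=qL$, and cut $[n]$ into $q$ intervals of length $L$, called
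\emph{cells}. Let $H$ be a free set of long edges. An edge is \emph{spread} if
it meets $r$ cells, and \emph{local} if it meets exactly $d$ cells. The letter
$T=(T_1<\dots<T_d)$ will denote a tuple of $d$ cells. Note that
$\binom qdL^d\le\binom nd$.

\subsection{Spread edges}
\begin{prop}\label{prop:spread}
The set $H$ has at most $2k(k+1)\binom nd$ spread edges.
\end{prop}
\begin{proof}
For a tuple $T$ and a cell $I$ not in $T$, let $S(T,I)$ be the set of
$t\in T_1\times\dots\times T_d$ that extend to an edge of $H$ by a vertex of
$I$. Among the spread edges on $r$ fixed cells, any $k+1$ that increase in
every coordinate form a clique. By Lemma \ref{lem:peel}, the number of spread
edges in $H$ is therefore at most $k\sum_{T,I}|S(T,I)|$.

We claim that for cells $I_0<\dots<I_k$ not in $T$, the intersection
$\bigcap_lS(T,I_l)$ contains no grid. Suppose it contains
$A_1\times\dots\times A_d$. Label the elements of each $A_c$ from left to
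right, first by the $l$ with $I_l>T_c$ and then by the $l$ with $I_l<T_c$,
each time in increasing order. Extend the $d$ vertices with label $l$ to an
edge of $H$ by a vertex of $I_l$, and give that vertex the label $l$ as well.

If exactly $s$ of the cells $I_l$ precede $T_c$, the labels in $T_c$ read
\[s,\dots,k,0,\dots,s-1.\]
So the whole sequence is obtained from $0,1,\dots,k$ by inserting $d$ full
cycles, each of which continues the cyclic order. The $k+1$ edges form a
clique, and this proves the claim.

Consider a group of at most $B$ of the sets $S(T,I)$, with $T$ fixed. By the
claim and the choice of $L$, at most $\binom B{k+1}B^{-k-2}L^d\le L^d/B$
points belong to more than $k$ of them. So their sizes sum to at most
$(k+1)L^d$. Let $b(T)$ be the number of nonempty sets $S(T,I)$. Splitting them
into such groups gives
\[\sum_I|S(T,I)|\le(k+1)\Big(1+\frac{b(T)}B\Big)L^d.\]

The $r$-tuples of cells that carry a spread edge of $H$ form a free set of
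edges on $[q]$, since a clique among them lifts to a clique in $H$. By
\eqref{eq:crude},
\[\sum_Tb(T)\le r\cdot2rk\binom qd=B\binom qd .\]
Therefore $\sum_{T,I}|S(T,I)|\le2(k+1)\binom qdL^d$, as required.
\end{proof}

\subsection{Local edges}
Identify every cell with $[L]$ by translation. A local edge on $T$ is then
described by three pieces of data:
\begin{itemize}
\item its \emph{slot} $j\in[d]$, for which $T_j$ contains two of its vertices,
\item the positions $a<b$ of these two vertices, where $b-a>k$,
\item the positions $t_c\in[L]$, $c\ne j$, of the remaining vertices.
\end{itemize}
The \emph{configuration} of $T$ is the set of descriptions of the local edges
of $H$ on $T$. The number of possible configurations depends only on $r$ and
$L$.

\begin{defi}
A configuration $\kappa$ is \emph{frequent} if there are sets
$\mathcal A_1<\dots<\mathcal A_d$ of $k+1$ cells each, such that every
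$T\in\mathcal A_1\times\dots\times\mathcal A_d$ has configuration $\kappa$.
\end{defi}

Thus each element of a frequent configuration gives an edge of $H$ for any
choice of one cell from each $\mathcal A_c$.

\begin{prop}\label{prop:local}
A frequent configuration $\kappa$ has at most $2kN_kL^d$ elements.
\end{prop}
\begin{proof}
Fix a slot $j$ and positions $t_c$ for $c\ne j$. The pairs $(a,b)$ that
complete these data to an element of $\kappa$ contain no $(k+1)$-crossing.
Otherwise we would get a clique by realizing the $l$-th pair of the crossing
in one common cell of $\mathcal A_j$, and in the $l$-th cell of $\mathcal A_c$
for each $c\ne j$.

Let $S_j$ be the set of $t\in[L]^d$ for which $\kappa$ has an element with
slot $j$, positions $t_c$ for $c\ne j$, and $a\le t_j<b-k$. By Lemma
\ref{lem:cover},
\begin{equation}\label{eq:kappa}
|\kappa|\le k\sum_j|S_j|.
\end{equation}
For $t\in\ZZ^d$ put
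\[Y_j(t)=\{\sigma\in[k]^{[d]\setminus\{j\}}\ :\ t+\sigma\in S_j\},\]
where $\sigma$ is extended by $\sigma_j=0$. Let $\mu_j(t)$ be the density of
$Y_j(t)$.

We claim that $\sum_j\mu_j(t)\le N_k$ for every $t$. If not, Lemma
\ref{lem:density} gives a set $J=\{j_0<\dots<j_k\}$. By surjectivity, for each
$l$ we can choose $\sigma^l\in Y_{j_l}(t)$ with
\[\sigma^l_{j_s}\equiv l-s\pmod{k+1}\qquad\text{for all }s\ne l.\]
Take an element of $\kappa$ showing that $t+\sigma^l\in S_{j_l}$, and give it
the label $l$. We realize these $k+1$ elements as edges of $H$ in the
following cells.
\begin{itemize}
\item For $c=j_s$, all of them use the same cell of $\mathcal A_c$. Edge $s$
has vertices $a\le t_c$ and $b>t_c+k$ there, and the other edges occupy
$t_c+1,\dots,t_c+k$. The labels read
\[s,s+1,\dots,k,0,\dots,s-1,s.\]
\item For $c\notin J$, let $s$ be the number of elements of $J$ smaller than
$c$. We give the $k+1$ cells of $\mathcal A_c$, from left to right, to the
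edges
\[s,\dots,k,0,\dots,s-1.\]
\end{itemize}
Concatenating these words for $c=1,\dots,d$ gives the word $0,1,\dots,k$
repeated $r$ times. So $H$ contains a clique, and the claim is proved.

For each fixed $\sigma$ there are exactly $|S_j|$ vectors $t$ with
$t+\sigma\in S_j$. Hence $\sum_t\mu_j(t)=|S_j|$. Moreover $\mu_j(t)=0$ unless
$t\in[1-k,L]^d$. The claim now gives
\[\sum_j|S_j|\le N_k(L+k)^d\le2N_kL^d,\]
and we conclude by \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of the second theorem}
\begin{proof}[Proof of Theorem \ref{thm:crossing}]
The numbers $r$, $k$ and $L$ are fixed. Rounding $n$ up to a multiple of $L$
changes $\binom nd$ by a factor $1+o(1)$, so we may assume $n=qL$. We divide
the edges of a free set into four classes.

An edge that is not long is determined by a flat index $i$, the value
$g_i\le k$, and its $d$ vertices other than $x_{i+1}$. So there are at most
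$(r-1)k\binom nd$ such edges. Let $H$ be the set of the remaining ones.

At most $O(q^{d-1})=o(n^d)$ edges of $H$ meet fewer than $d$ cells. The spread
edges are bounded by Proposition \ref{prop:spread}.

It remains to count the local edges. View the tuples $T$ as increasing vectors
in $[q]^d$. A grid consisting of increasing vectors automatically satisfies
$\mathcal A_1<\dots<\mathcal A_d$. By Theorem \ref{thm:erdos}, only $o(q^d)$
tuples have a configuration that is not frequent, and they carry $o(n^d)$
local edges. By Proposition \ref{prop:local}, the other tuples carry at most
$2kN_k\binom qdL^d\le2kN_k\binom nd$ local edges.

Adding the four bounds proves the theorem with $C_k=2k(k+1+N_k)$.
\end{proof}

\begin{rem}
The last term in Lemma \ref{lem:region} cannot be dropped. For $k=1$ and
$h=2$, the set $\Omega$ is a single diagonal, and every second point of it may
belong to $G$. So equality in \eqref{eq:lower} for $w>0$ cannot be proved one
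slice at a time. The first undecided case is $P=X_3$ and $k=2$, where the
extremal number lies between $(6-o(1))\binom n2$ and $8\binom n2$.
\end{rem}

\end{document}
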